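\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\lk}{\mathrm{lk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Intrinsic linking and knotting modulo every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every prime $p$, every embedding of $K_{3p}$ in $\R^3$ contains a link of triangles with a Milnor link-homotopy invariant not divisible by $p$, and that $3p$ cannot be lowered. The case $p=2$ is the Conway--Gordon--Sachs theorem. We deduce that every mod $p$ linking pattern occurs in every embedding of a sufficiently large complete graph. We also show that some graph forces a knot whose second Conway coefficient is a non-zero multiple of $q$ if and only if $q$ has no prime factor greater than $3$.
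\end{abstract}

\maketitle

\section{Introduction}

The theory of intrinsic linking rests on a parity argument. Conway and Gordon \cite{cg} and Sachs \cite{sa} found two disjoint triangles with odd linking number in every embedding of $K_6$ in $\R^3$. Conway and Gordon also found, in every embedding of $K_7$, a knot whose second Conway coefficient $a_2$ is odd. Larger complete graphs force more complicated links, which have been built by splicing together many links of odd linking number \cite{fl,fd}. In this way Flapan, Mellor and Naimi \cite{fmn} obtained links with any number of components in which all the values of $|\lk|$ and $|a_2|$ are as large as desired. Tuffley \cite{tu} obtained links in which all the linking numbers are non-zero multiples of a given integer $q$. The first of these papers leaves open whether the linking numbers can all be made odd. The second asks whether one can force a knot whose $a_2$ is a non-zero multiple of $q$.

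At an odd prime the starting point of these arguments is missing. Nikkuni observed that tripling every crossing in a diagram of a spatial graph makes all linking numbers divisible by $3$, and $3$ can be replaced by any odd number \cite[Theorem 4.3]{aks}. Alkin, Khromin and Skopenkov \cite[Conjecture 4.9]{aks} recently conjectured that if all linking numbers in an embedded $K_{11}$ are divisible by $3$, then some three triangles have non-zero triple linking number mod $3$. We prove that linking reappears in this way at every prime. Call a link \emph{linked mod $q$} if one of its Milnor invariants with distinct indices is not divisible by $q$, and \emph{unlinked mod $q$} otherwise. Our main result is the following.

\begin{thm}\label{T:main}
For every prime $p$, every embedding of $K_{3p}$ in $\R^3$ contains a link of at most $p$ triangles which is linked mod $p$. In some embedding of $K_{3p-1}$, every link is unlinked mod $p$.
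\end{thm}

For $p=2$ this is the Conway--Gordon--Sachs theorem. For $p=3$ it proves the conjecture above, with $K_9$ in place of $K_{11}$. The authors of \cite{aks} refer to another manuscript, which we have not seen, for ``a prospective proof and a counterexample for $K_{10}$.'' Such a counterexample would contradict Theorem \ref{T:main}, so we outline the case of $K_9$ separately before giving the general proof.

The number of components in Theorem \ref{T:main} cannot be reduced by enlarging the graph. In fact, the smaller links can be removed inside any given embedding of a large complete graph.

\begin{thm}\label{T:unlink}
Let $G$ be a graph, and let $p$ be the least prime factor of an integer $q\geq2$. Every embedding of a sufficiently large complete graph contains a subdivision of $G$ in which every link with fewer than $p$ components is unlinked mod $q$.
\end{thm}

With $q=r!+1$ this disproves the $r$-component generalization proposed in \cite[Conjecture 4.10]{aks}. Once we reach $p$ components, however, every pattern of linking is forced, and we can control the knotting of the components as well. For an odd prime $p$ and a knot $Q$, let $v_p(Q)=P_0^{(p-1)}(Q;1)$, where $P_0(Q;t)$ is the coefficient of $z^0$ in the HOMFLYPT polynomial. For example, $v_3=-8a_2$.

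\begin{thm}\label{T:pattern}
Let $n\in\mathbb N$. For any prescription of one of the following two kinds, every embedding of a sufficiently large complete graph contains an oriented link $Q_1\cup\dots\cup Q_n$ which satisfies it.
\begin{enumerate}
\item[(a)] For given $k,l\geq1$, each $\lk(Q_i,Q_j)$ has an arbitrarily prescribed residue mod $2^k$, and each $a_2(Q_i)$ has an arbitrarily prescribed residue mod $2^k3^l$.
\item[(b)] For a given odd prime $p$, all sublinks with fewer than $p$ components are unlinked mod $p$, the $p$-component sublinks which are linked mod $p$ form an arbitrarily prescribed family, and each $v_p(Q_i)$ has an arbitrarily prescribed residue mod $p$.
\end{enumerate}
\end{thm}

Part (a) answers the question of Flapan, Mellor and Naimi. It also gives their main theorem, if every residue is taken to be $2^{k-1}$. No further primes can be allowed in (a). For linking numbers this is Nikkuni's observation, and for $a_2$ it follows from our last theorem.

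\begin{thm}\label{T:24}
If $q$ is coprime to $6$, then every graph has an embedding in $\R^3$ in which every cycle $Q$ satisfies $24\,a_2(Q)\equiv1\pmod q$.
\end{thm}

Thus the answer to Tuffley's question is yes exactly when $q$ has no prime factor greater than $3$.

The idea of the proof of Theorem \ref{T:main} is as follows. Milnor invariants are Massey products, by work of Turaev and Porter (see \cite{po}). If they all vanish mod $p$, we can choose the cochains defining these products coherently over all families of disjoint faces of a simplex, in such a way that many of them are zero. We then show that such a choice would make the $p$th Steenrod power of the fundamental class of $S^3$ vanish. This step combines the deleted products used for the topological Tverberg theorem \cite{bss} with an idea of Kraines \cite{kr}, who expressed $p$-fold Massey powers by Steenrod operations. A connection with Tverberg's theorem was anticipated in \cite{aks}. We carry this out in Section 2. In Section 3 we prove Theorem \ref{T:unlink} by a zero-sum argument, and in Section 4 we prove Theorems \ref{T:pattern} and \ref{T:24}. We make no attempt to estimate the sizes of the complete graphs in Theorems \ref{T:unlink} and \ref{T:pattern}.

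\section{Intrinsic linking modulo $p$}

Graphs are finite and simple, embeddings are piecewise linear, and a \emph{cycle} of a graph is a simple closed curve in it. We regard $\R^3$ as a subset of $S^3$.

We recall Milnor's invariants \cite{m1,m2}. Let $L_0\cup\dots\cup L_r$ be an oriented link. Every nilpotent quotient of the group of $L_1\cup\dots\cup L_r$ is generated by meridians $m_1,\dots,m_r$. Write $L_0$ as a word in the $m_i$ modulo the $(r+1)$st term of the lower central series, and substitute $m_i=1+X_i$ with non-commuting variables $X_i$. The coefficient of $X_{i_1}\cdots X_{i_s}$ in this Magnus expansion is the invariant $\mu(i_1\dots i_s0)$, of \emph{length} $s+1$. Any component can play the role of $L_0$, and \emph{we only use distinct indices}. Modulo the shorter invariants of the components involved, this integer is a link-homotopy invariant of those components, and is unchanged by cyclic permutations of the indices. The invariants of length $2$ are the linking numbers.

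It follows that being unlinked mod $q$ is independent of all choices. If every proper sublink of $C_1\cup\dots\cup C_r$ is unlinked mod $q$, then $\mu(1\dots r)$ is a well-defined element of $\Z/q$, which we denote by $\mu(C_1,\dots,C_r)$.

As a guide, here is an outline of a proof for $p=3$. Suppose that all linking numbers in an embedded $K_9$ are divisible by $3$. Then each triangle bounds a mod $3$ chain in $S^3$ which misses the graph on the other six vertices. The four chains belonging to a tetrahedron bound a $3$-chain which misses the graph on the other five vertices, since that graph is connected. The five $3$-chains belonging to a $4$-simplex add up to a $3$-cycle which misses a point, and hence to zero. So we have a chain map from the $8$-simplex to $S^3$. The mod $3$ Tverberg obstruction forces three disjoint faces of total dimension $6$ to have non-zero intersection number. By construction none of them is a vertex or an edge. Hence they are triangles, and their intersection number is, up to sign, their triple linking number.

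We now begin the general proof. For the rest of this section $p$ is an odd prime, and all coefficients are in $\F_p$. Fix an embedded $K_{3p}$ with vertex set $V_0$, and an abstract set $V\supset V_0$ with $6p$ elements. Thicken the graph, using a ball for each vertex and a $1$-handle for each edge, and triangulate $S^3$ so that these are subcomplexes. For $A\subseteq V_0$, let $H_A$ be the union of the balls and handles of the complete graph on $A$, let $Y_A$ be the closure of $S^3-H_A$, and let $A^c=V_0-A$.

We need a product of cochains which commutes exactly. For a subcomplex $Y$ of $S^3$ and a non-empty set $A\subseteq V$, let
$$Y[A]=\bigcup_{\tau}\tau^A\subseteq Y^A,$$
where $\tau$ runs over the simplices of $Y$. Its cells are the products of faces of a common simplex. Moving all coordinates linearly to their average retracts $Y[A]$ onto the diagonal. Thus the projections $Y[A']\to Y[A]$, for $A\subseteq A'$, are homotopy equivalences. Let $B(A)$ be the cellular cochain complex of $S^3[A]$. By means of the projections we regard every $B(A)$ as a subcomplex of $B=B(V)$. Each has the cohomology of $S^3$.

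If $A$ and $A'$ are disjoint, then $S^3[A\cup A']\subseteq S^3[A]\times S^3[A']$, and the cross product restricts to a product
$$B(A)\otimes B(A')\to B(A\cup A').$$
It is associative and graded commutative, obeys the Leibniz rule, and is compatible with enlarging the disjoint sets $A$ and $A'$. Our conventions are $\delta\alpha=\alpha\circ\partial$ and $(\alpha\times\beta)(a\times b)=\alpha(a)\beta(b)$.

We say that a cochain \emph{vanishes on $Y$} if it is zero on $Y[V]$. The cochains in $B(A)$ which vanish on $Y$ compute $H^*(S^3,Y)$. If $\alpha$ vanishes on $Y$, so does any product $\alpha\beta$. If also $\beta$ vanishes on $Y'$, where $Y\cup Y'=S^3$, then $\alpha\beta=0$.

Choose a chain approximation $\iota:C_*(S^3)\to C_*(S^3[V])$ to the diagonal which carries each simplex $\tau$ into $\tau^V$. Let $\int\alpha$ be the value of $\alpha\in B$ on the image of the fundamental cycle. Then $\int$ induces an isomorphism $H^3(B)\to\F_p$.

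For $W=V_0$ or $V$ and $1\leq r\leq p$, the \emph{deleted product} $\Delta_r(W)$ is the union of the cells $\sigma=\sigma_1\times\dots\times\sigma_r$, where the $\sigma_i$ are pairwise disjoint faces of the simplex with vertex set $W$. It has dimension $|W|-r$ and is $(|W|-r-1)$-connected \cite{bss}. Orient all faces, let $\xi_\sigma$ be the cochain dual to $\sigma$, and let $A_\sigma$ be the set of all vertices of the $\sigma_i$. Put
$$E_r(W)=\bigoplus_\sigma\xi_\sigma\otimes B(A_\sigma)\ \subseteq\ C^*(\Delta_r(W))\otimes B.$$
This is a subcomplex, whose differential we call $D$. Filtering by $\dim\sigma$ shows that the inclusion is an isomorphism on cohomology. Define a product $E_r\otimes E_s\to E_{r+s}$ by
$$(\xi_\sigma\otimes\alpha)(\xi_\tau\otimes\beta)=(-1)^{\deg\alpha\,\dim\tau}\,\xi_{\sigma\times\tau}\otimes\alpha\beta$$
if $A_\sigma\cap A_\tau=\emptyset$, and by zero otherwise. It is associative and obeys the Leibniz rule.

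Let $\Gamma$ be the cyclic group of order $p$ whose generator $g$ moves the $i$th factor of $\Delta_p(W)$ to position $i+1$. It acts freely on $\Delta_p(W)$, and we let it act trivially on $B$. Commutativity of the product in $B$ gives
\begin{equation}\label{comm}
g^r(ba)=(-1)^{\deg a\,\deg b}\,ab\qquad(a\in E_r,\ b\in E_{p-r}).
\end{equation}

\begin{definition}
A \emph{defining system} on $W$ consists of elements $c_r=\sum_\sigma\xi_\sigma\otimes c(\sigma)$ of $E_r(W)$ of degree $2r+1$, for $1\leq r\leq p$, such that $\int c(v)=1$ for every vertex $v$, and
\begin{equation}\label{MC}
Dc_r=\sum_{i=1}^{r-1}c_ic_{r-i}.
\end{equation}
\end{definition}

The following proposition is the only place where the Milnor invariants enter. Its last step uses Dwyer's interpretation of defining systems as unipotent representations \cite{dw}.

\begin{prop}\label{P:geom}
Suppose that every link of triangles in the embedded $K_{3p}$ is unlinked mod $p$. Then there is a defining system on $V_0$ such that $c(\sigma)=0$ whenever $\sigma$ has at least two factors and one of them is a vertex or an edge.
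\end{prop}

\begin{proof}
We choose the $c(\sigma)$ by induction on $r$ and, for fixed $r$, on $\dim\sigma$. We require in addition that
\begin{equation}\label{supp}
c(\sigma)\text{ vanishes on }H_{A^c},\text{ where }A=A_\sigma.
\end{equation}
The component of \eqref{MC} on $\sigma$ has the form $\delta c(\sigma)=z(\sigma)$, where
$$z(\sigma)=\sum_{\sigma'}\pm c(\sigma')+\sum_{i=1}^{r-1}\pm c(\sigma_1\times\dots\times\sigma_i)\,c(\sigma_{i+1}\times\dots\times\sigma_r)$$
and $\sigma'$ runs over the facets of $\sigma$. By induction $z(\sigma)$ lies in $B(A)$ and vanishes on $H_{A^c}$. It is also a cocycle. Indeed, let $c_r'$ be the part of $c_r$ on cells of dimension less than $\dim\sigma$. Then $\sum c_ic_{r-i}-Dc_r'$ is $D$-closed and has no components on those cells, so its component $\pm z(\sigma)$ is $\delta$-closed.

\medskip
\emph{Case 1.} Suppose that $\sigma$ is a single vertex or edge. Then $H_A$ is a ball, so $H^3(S^3,Y_A)\to H^3(S^3)$ is an isomorphism. For a vertex we can therefore choose a cocycle $c(v)$ which vanishes on $Y_A$ and has integral $1$. For an edge $uv$, the cocycle $z(\sigma)=\pm(c(u)-c(v))$ vanishes on $Y_A$ and has integral $0$, so we can again choose $c(\sigma)$ vanishing on $Y_A$. Since $H_{A^c}\subseteq Y_A$, condition \eqref{supp} holds.

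\medskip
\emph{Case 2.} Suppose that $r\geq2$ and that some $\sigma_j$ is a vertex or an edge. Every $c(\sigma')$ is zero. In each product in $z(\sigma)$, the factor involving $\sigma_j$ is zero unless it is $c(\sigma_j)$ itself. In that event it vanishes on $Y_{\sigma_j}$, while the other factor vanishes on $H_{\sigma_j}$ by \eqref{supp}. Hence $z(\sigma)=0$, and we take $c(\sigma)=0$.

\medskip
\emph{Case 3.} Suppose that every $\sigma_i$ has dimension at least $2$. Write $\dim\sigma=2r+d$, so that $|A|=3r+d$. We must show that $z(\sigma)$ is zero in $H^{2-d}(S^3,H_{A^c})$. If $A=V_0$, then $d$ is a multiple of $3$ and this group is zero. If $A\neq V_0$, then $H_{A^c}$ is non-empty and connected, so the group is zero for $d\geq1$.

It remains to treat $d=0$ and $A\ne V_0$. Here $\sigma=T_1\times\dots\times T_r$ is a product of triangles. Since $H^2(S^3)=0$, we can choose $c(\sigma)\in B^1(A)$ with $\delta c(\sigma)=z(\sigma)$. It restricts to a cocycle on $H_{A^c}[A]$. We will show that this cocycle is zero on every triangle $T_0$ with vertices in $A^c$. These triangles generate $H_1(H_{A^c})$, so we can then arrange \eqref{supp} by subtracting a coboundary from $c(\sigma)$.

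Let $Y=Y_{T_1}\cap\dots\cap Y_{T_r}$ be the exterior of the link formed by the triangles. Let $\omega$ be the strictly upper triangular $(r+1)\times(r+1)$ matrix whose $(a,b+1)$ entry is the $1$-cochain $c(T_a\times\dots\times T_b)$. The equation $\delta\omega=\omega\omega$ holds in all entries except the entries $(a,a+1)$. There the error is $\delta c(T_a)$, which vanishes on $Y_{T_a}$ by Case 1. So the equation holds on $Y[A]$.

Let $I_a$ be the set of matrices whose $(i,j)$ entry is zero unless $i\leq a<j$. It is an ideal in the ring of upper triangular matrices, and $I_a^2=0$. Along an oriented $1$-cell $\epsilon$ of $S^3[A]$ only one coordinate moves. If that coordinate is a vertex of $T_a$, then $\omega(\epsilon)\in I_a$. Hence $h(\epsilon)=1-\omega(\epsilon)$ is inverted when $\epsilon$ is reversed.

We claim that the product of $h$ around each $2$-cell of $Y[A]$ is $1$. On a triangular cell only one coordinate moves, so $\omega\omega$ vanishes and the claim follows from $\delta\omega=0$ and $I_a^2=0$. Consider a square cell whose boundary consists of two paths $\epsilon_0\eta_1$ and $\eta_0\epsilon_1$ with the same ends, where $\epsilon_0,\epsilon_1$ are parallel, as are $\eta_0,\eta_1$. In each product of entries in $\omega\omega$, the two factors depend on disjoint sets of coordinates. Therefore $\delta\omega=\omega\omega$ reads
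$$\omega(\epsilon_0)+\omega(\eta_1)-\omega(\eta_0)-\omega(\epsilon_1)=\omega(\epsilon_0)\omega(\eta_1)-\omega(\eta_0)\omega(\epsilon_1).$$
This says that $h(\epsilon_0)h(\eta_1)=h(\eta_0)h(\epsilon_1)$, as claimed.

Thus $h$ defines a representation $\rho$ of $\pi_1(Y[A])=\pi_1(Y)$ by unipotent matrices. Modulo $I_a$ the same computation applies to $Y\cup H_{T_a}$, so a meridian $m_a$ of $T_a$ has $\rho(m_a)\in1+I_a$. The unipotent group has nilpotency class $r$. Hence $\rho(T_0)$ is obtained by substituting $\rho(m_a)-1$ for $X_a$ in the Magnus expansion of $T_0$. Monomials with a repeated variable give zero, because $I_a$ is an ideal of square zero. The other non-constant monomials have coefficients divisible by $p$, by hypothesis. So $\rho(T_0)=1$.

Finally, represent $T_0$ by an edge loop in $H_{A^c}[A]$. By \eqref{supp}, every entry of $\omega$ other than the corner entry $c(\sigma)$ vanishes there. So $\rho(T_0)=1$ says that $c(\sigma)$ is zero on $T_0$.
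\end{proof}

We will show that no such defining system exists. Let $C=C^*(\Delta_p(V))$. Applying $\int$ to the second factor gives an equivariant chain map $\int:E_p(V)\to C$ which lowers degrees by $3$. Call a $\Gamma$-invariant cochain in $C$ \emph{trivial} if it is the coboundary of an invariant cochain. The terms of $C$ are free, and hence injective, $\F_p[\Gamma]$-modules. So an equivariant chain map from a bounded acyclic complex to $C$ is equivariantly null-homotopic. In particular:
\begin{itemize}
\item[$(*)$] An equivariant chain map from a bounded acyclic complex to $C$ sends invariant cocycles to trivial cochains.
\end{itemize}

\begin{lemma}\label{L:steenrod}
Let $c_1\in E_1(V)$ be a cocycle of degree $3$ whose vertex components have integral $1$. Then $\int c_1^p$ is not trivial.
\end{lemma}

\begin{proof}
First we show that the choice of $c_1$ is immaterial. Since $\Delta_1(V)$ is a simplex, any other choice is of the form $c_1'=c_1+Db$. Let $Z$ be the complex with formal basis $b,c_1,c_1'$ and this differential. Multiplication followed by $\int$ is an equivariant chain map $Z^{\otimes p}\to C$. The map $Z\to\F_p$ sending $c_1$ and $c_1'$ to $1$ is an isomorphism on cohomology. So its $p$th tensor power has acyclic kernel, and this kernel contains the invariant cocycle $(c_1')^{\otimes p}-c_1^{\otimes p}$. By $(*)$, the difference $\int(c_1')^p-\int c_1^p$ is trivial.

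Now we make a convenient choice. The complex $E_1(V)$ is dual to a chain complex with basis $\sigma\otimes\epsilon$, where $\epsilon$ is a cell of $S^3[A_\sigma]$. Assign to this element the smallest simplex $\tau$ with $\epsilon\subseteq\tau^{A_\sigma}$. This is an acyclic carrier, so it carries an augmentation-preserving chain map $\psi$ to $C_*(S^3)$. For a vertex $v$, the map $\psi(v\otimes\cdot)$ is chain homotopic to the identity. We may therefore take $c_1=x\circ\psi$, where $x$ is a cocycle representing the fundamental class of $S^3$.

Compose $1\otimes\iota$, the transpose of the multiplication $E_1^{\otimes p}\to C\otimes B$, and $\psi^{\otimes p}$. We obtain an equivariant, augmentation-preserving chain map
$$\Phi:C_*(\Delta_p(V))\otimes C_*(S^3)\to C_*(S^3)^{\otimes p}$$
which sends $\sigma\otimes\tau$ into $C_*(\tau)^{\otimes p}$. The cochain $\int c_1^p$ is obtained by evaluating $x^{\otimes p}\circ\Phi$ on the fundamental cycle of $S^3$.

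The complex $C_*(\Delta_p(V))$ is the $5p$-skeleton of a free resolution of $\F_p$ over $\F_p[\Gamma]$. So, in the degrees which concern us, $\Phi$ is an equivariant diagonal approximation of the kind used to define the reduced powers. By \cite[Chapter VII]{se}, the class of $x^{\otimes p}\circ\Phi$ in $H^*(\Gamma)\otimes H^*(S^3)$ has as its component in $H^{3(p-1)}(\Gamma)\otimes H^3(S^3)$ a generator times $x$. (This is the statement that $P^0$ is the identity.) Hence $\int c_1^p$ represents a non-zero element of $H^{3(p-1)}(\Delta_p(V)/\Gamma)=H^{3(p-1)}(\Gamma)$.
\end{proof}

\begin{prop}\label{P:alg}
In every defining system on $V_0$, there is a cell $\sigma$ of $\Delta_p(V_0)$ of dimension $2p-2$ with $c(\sigma)\neq0$.
\end{prop}

\begin{proof}
We first extend the system to $V$, by induction on $r$. Restriction $E_r(V)\to E_r(V_0)$ is onto and respects products. Filtering by dimension shows that its kernel has cohomology
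$$H^*(\Delta_r(V),\Delta_r(V_0))\otimes H^*(S^3).$$
For any lift $\tilde c_r$ of $c_r$, the element $D\tilde c_r-\sum c_ic_{r-i}$ is a cocycle of degree $2r+2$ in this kernel. By the connectivity and dimension of the deleted products, the group $H^j(\Delta_r(V),\Delta_r(V_0))$ is zero for $j\leq2p+2$ unless $j=3p-r+1$. Since $3p-r+1\equiv2r+1\pmod3$, this value is neither $2r+2$ nor $2r-1$. So the cocycle is a coboundary in the kernel, and we can correct the lift to satisfy \eqref{MC}. All vertex components of the extended $c_1$ have the same integral, because $Dc_1=0$.

Let $\Lambda$ be the exterior algebra on generators $\theta_j$, for $j\in\Z/p$, with $g\theta_j=\theta_{j+1}$. Put $\theta=\sum\theta_j$, and give $\Lambda$ the differential $y\mapsto-\theta y$. Then $\Lambda$ is acyclic. For distinct $j_1,\dots,j_s$ in cyclic order, with $s\geq1$, let $r_a\in\{1,\dots,p\}$ be the gap from $j_a$ to the next index, and set
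$$\varphi(\theta_{j_1}\cdots\theta_{j_s})=g^{j_1}(c_{r_1}\cdots c_{r_s})\in E_p(V).$$
All the $c_r$ have odd degree. So by \eqref{comm}, moving $j_1$ to the end of the list multiplies both sides by $(-1)^{s-1}$. Hence $\varphi$ is well defined and equivariant on the part of $\Lambda$ of positive degree. It is also a chain map. Indeed, by \eqref{MC}, applying $D$ splits the $a$th gap in all possible ways with sign $(-1)^{a-1}$, and multiplying by $-\theta$ does the same.

In particular, $\kappa=\int\varphi(\theta)=\int\sum_jg^jc_p$ is an invariant cocycle of degree $2p-2$ in $C$. Suppose that the proposition is false. Then $\kappa$ vanishes on $\Delta_p(V_0)$. Both $\Delta_p(V_0)$ and $\Delta_p(V)$ are $(2p-1)$-connected free $\Gamma$-complexes, so the inclusion of their quotients is an isomorphism on $H^{2p-2}$. Thus $\kappa=\delta\lambda$ for some invariant $\lambda$. Sending $1$ to $-\lambda$ extends $\int\varphi$ to an equivariant chain map $\Lambda\to C$. As $p$ is odd, $\theta_1\cdots\theta_p$ is an invariant cocycle. By $(*)$ its image $\int c_1^p$ is trivial, contrary to Lemma \ref{L:steenrod}.
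\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{T:main}]
For $p=2$ this is the theorem of \cite{cg,sa}. For odd $p$, every cell of $\Delta_p(V_0)$ of dimension $2p-2$ has a factor which is a vertex or an edge. So Proposition \ref{P:alg} shows that the hypothesis of Proposition \ref{P:geom} cannot hold.
\end{proof}

\section{Unlinked subdivisions}

To prove Theorem \ref{T:unlink} we need only one property of Milnor invariants, which we isolate in the following definition.

\begin{definition}
An \emph{$r$-form mod $q$} on $K_N$ is a function $F$ from ordered $r$-tuples of disjoint oriented cycles to $\Z/q$ which is linear in each variable. That is, when all arguments but one are fixed, $F$ is given by a homomorphism on the first homology of the complete graph on the unused vertices.
\end{definition}

We regard a subdivided complete graph in $K_N$ as a complete graph in its own right, whose vertices are the branch vertices. An $r$-form on $K_N$ restricts to an $r$-form on it.

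\begin{lemma}\label{L:form}
Let $r\geq2$. If all links with fewer than $r$ components in an embedded $K_N$ are unlinked mod $q$, then $\mu(C_1,\dots,C_r)$ is an $r$-form mod $q$.
\end{lemma}

\begin{proof}
By cyclic symmetry it suffices to consider the last variable. Take the Magnus expansion in $X_1,\dots,X_{r-1}$ modulo $q$ and modulo monomials with a repeated variable. The nilpotent quotients of the group of $C_1\cup\dots\cup C_{r-1}$ are presented by the relations that each meridian commutes with its longitude \cite{m2}. The expansion respects these relations, since every non-constant term of the $i$th longitude contains $X_i$. So it is a homomorphism on the link group.

Each cycle in the complete graph on the unused vertices is sent to $1$ plus terms of degree $r-1$. Such elements are central, and multiplying them adds their coefficients. The cycles, joined to a base point, generate the fundamental group of that graph. Hence the coefficient of $X_1\cdots X_{r-1}$ is a homomorphism on its first homology.
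\end{proof}

Our goal is the following zero-sum theorem. For $r=1$ it is an oriented relative of a theorem of Alon and Krivelevich \cite{ak}.

\begin{prop}\label{P:zero}
Suppose that $q$ is coprime to $r!$. For every $n$ there is an $N$ such that every $r$-form mod $q$ on $K_N$ vanishes on some subdivided $K_n$.
\end{prop}

As in \cite{fmn}, we will vary a path by adding cycles to it. Let $e$ be an oriented edge of a complete graph. Take an ordered list of oriented cycles, called \emph{beads}, which are disjoint from one another and from $e$. On each bead $b$ choose an edge, directed from $w_b$ to $u_b$. To \emph{thread} the beads on $e$, replace $e$ by a path which visits them in order, entering $b$ at $u_b$ and leaving it at $w_b$. A variable $x_b\in\{0,1\}$ determines the route through $b$. If $x_b=0$ we use the chosen edge, and if $x_b=1$ we use the rest of $b$. Changing $x_b$ from $0$ to $1$ adds $b$ to the path as a $1$-chain.

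Any function of the variables $x_b$ with values in an abelian group is uniquely a polynomial in which no variable is repeated in a monomial. It has degree at most $r$ exactly when its $(r+1)$-fold differences vanish. Its coefficients in degree $r$ are then its $r$-fold differences. The next lemma uses the Cauchy--Schwarz argument of \cite{bns}.

\begin{lemma}\label{L:onto}
Given $d$ and $\nu$, there is a $t$ with the following property. Let $U$ be an abelian group of order at most $\nu$, and let $\Psi$ be a $U$-valued function of finitely many variables in $\{0,1\}$. Suppose that for each non-zero character $\chi:U\to\mathbb Q/\Z$ there are $r$, with $1\le r\leq d$, and distinct variables $x_{ij}$ $(i\leq r,\ j\leq t)$ such that, however the other variables are fixed:
\begin{enumerate}
\item[(i)] $\chi\Psi$ has degree at most $r$ in the $x_{ij}$;
\item[(ii)] in some integer multiple of $\chi\Psi$, the coefficient of $x_{1j_1}\cdots x_{rj_r}$ is non-zero if and only if $j_1=\dots=j_r$.
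\end{enumerate}
Then $\Psi$ is onto.
\end{lemma}

\begin{proof}
Fix $\chi$ and the other variables, and let $\beta$ be the average of $e^{2\pi\sqrt{-1}\chi\Psi}$ over the $x_{ij}$. Apply the Cauchy--Schwarz inequality once for each row $i<r$, introducing an independent copy $(y_{ij})_j$ of that row. This bounds $|\beta|^{2^{r-1}}$ by the average of $e^{2\pi\sqrt{-1}f}$, where $f$ is the alternating sum of $\chi\Psi$ over the $2^{r-1}$ choices of copies.

By (i), $f$ is an affine function of the last row. By (ii), its coefficient at $x_{rj}$ is non-zero whenever $x_{ij}\neq y_{ij}$ for all $i<r$. These events have probability $2^{1-r}$ and are independent for different $j$. When we average over the last row, each non-zero coefficient contributes a factor of modulus at most $\cos(\pi/\nu)$. Hence
$$|\beta|^{2^{r-1}}\leq\bigl(1-2^{1-r}(1-\cos(\pi/\nu))\bigr)^t.$$
For large $t$ we get $|\beta|<1/\nu$, and the same bound holds after averaging over the other variables. By Fourier inversion, $\Psi$ takes each value with positive probability.
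\end{proof}

For a tuple $b=(b_1,\dots,b_r)$ of disjoint oriented cycles, put
$$\vec F(b)=\bigl(F(b_{\pi(1)},\dots,b_{\pi(r)})\bigr)_{\pi\in S_r}\in(\Z/q)^{S_r}.$$
For a subgraph $J$, let $M(J)$ be the subgroup generated by the vectors $\vec F(b)$ with $b$ in $J$. The following lemma supplies our beads.

\begin{lemma}\label{L:blocks}
Suppose that the conclusion of Proposition \ref{P:zero} holds for $s$-forms mod $q$ whenever $1\leq s<r$. Given $t$ and $n$, let $N$ be sufficiently large, and let $F$ be an $r$-form mod $q$ on $K_N$. Then $K_N$ contains a subdivided complete graph $K$ with $t$ disjoint subgraphs, called \emph{blocks}, such that:
\begin{enumerate}
\item[(i)] at least $n$ vertices of $K$ lie in no block;
\item[(ii)] $F$ vanishes on every tuple of cycles which lie in blocks, but not all in the same block;
\item[(iii)] $M(J)=M(K)$ for every block $J$.
\end{enumerate}
\end{lemma}

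\begin{proof}
For each $m$ there is an $f(m)>m$ such that, for any $r$-form on $K_{f(m)}$, there are $t$ disjoint subdivided copies of $K_m$ satisfying (i) and (ii). To see this, set aside $n$ vertices and take any $K_m$ on the others as the first block. Each way of filling some, but not all, of the arguments of $F$ with cycles of this block gives a form in fewer variables on the remaining vertices. The number of these forms is bounded in terms of $m$ and $r$. By repeated use of the hypothesis, they all vanish on a large subdivided complete graph. Choose the second block in that graph, and continue.

Now let $m_0=3$ and $m_{i+1}=f(m_i)$. Take $N\geq m_L$, where $L>q^{r!}$, and start with $K=K_{m_L}$. If every subdivided $K_{m_{L-1}}$ in $K$ has the same group $M$ as $K$, then the blocks just constructed satisfy (iii). Otherwise replace $K$ by a subdivided $K_{m_{L-1}}$ with a smaller group, and repeat. The group can shrink fewer than $L$ times, so this process stops.
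\end{proof}

\begin{proof}[Proof of Proposition \ref{P:zero}]
We use induction on $r$, so we may apply Lemma \ref{L:blocks}. (For $r=1$ its hypothesis is empty.) We obtain $K$ with as many blocks as we wish and with $n+r$ spare vertices. Let $G$ be the complete graph on $n$ of the spare vertices, call the others $z_1,\dots,z_r$, and put $M=M(K)$.

Orient the edges of $G$, and let $\langle e,C\rangle$ be the coefficient of an edge $e$ in an oriented cycle $C$. For a tuple $\mathbf e=(e_1,\dots,e_r)$ of disjoint edges of $G$ and $a\in M$, define an $r$-form on $G$ by
$$u_{\mathbf e,a}(C_1,\dots,C_r)=\sum_{\pi\in S_r}a_\pi\prod_{i=1}^r\langle e_{\pi(i)},C_i\rangle.$$
Let $U$ be the group generated by these forms. Its order is bounded in terms of $n$, $r$ and $q$.

Any subdivision of $G$ in $K$ which misses the $z_i$ gives an $r$-form $F'$ on $G$, by restriction of $F$. We claim that $F'\in U$. Let $z*e$ be the cycle obtained by joining $z$ to both ends of the path which replaces $e$. The subdivision of a cycle $C$ equals $\sum_e\langle e,C\rangle\,z*e$ as a chain. For each $\pi\in S_r$, expand $F'(C_1,\dots,C_r)$ by linearity, using $z=z_{\pi(i)}$ in the $i$th argument. Adding the results gives
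$$r!\,F'=\sum_{\mathbf e}u_{\mathbf e,\,\vec F(z_1*e_1,\dots,z_r*e_r)}.$$
Since $r!$ is invertible mod $q$, the claim follows.

Take $t$ from Lemma \ref{L:onto}, and allot $t$ separate blocks to each non-zero character $\chi$ of $U$. For each $\chi$ choose $\mathbf e$ such that $a\mapsto\chi(u_{\mathbf e,a})$ is non-zero on $M$. By (iii), the $j$th block allotted to $\chi$ contains a tuple $b_j=(b_{1j},\dots,b_{rj})$ with $\chi(u_{\mathbf e,\vec F(b_j)})\neq0$. Thread $b_{ij}$ on $e_i$.

After doing this for all $\chi$, we have a subdivision of $G$ for each choice of the variables. Let $\Psi\in U$ be its form. By linearity $\Psi$ has degree at most $r$. If beads $b_1',\dots,b_r'$ are threaded on $e_1,\dots,e_r$ respectively, then the coefficient of the product of their variables is $u_{\mathbf e,\vec F(b_1',\dots,b_r')}$. By (ii) this is zero unless they come from one block. So Lemma \ref{L:onto} applies, and $\Psi$ takes the value $0$.
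\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unlink} and of the second assertion of Theorem \ref{T:main}]
Apply Lemma \ref{L:form} and Proposition \ref{P:zero} for $r=2,\dots,p-1$ in turn. If we start with a sufficiently large complete graph, we end with a subdivided complete graph which contains a subdivision of $G$, and in which all links with fewer than $p$ components are unlinked mod $q$. This proves Theorem \ref{T:unlink}. Now take $q=p$ and $G=K_{3p-1}$. This graph has at most $p-1$ disjoint cycles, so all of its links are unlinked mod $p$ in the resulting embedding.
\end{proof}

\section{Intrinsic knotting of the components}

We now determine how a knot invariant depends on the beads threaded on the knot.

\begin{definition}
A \emph{necklace} $\mathcal N$ is a spatial graph consisting of disjoint oriented circles $b_1,\dots,b_s$, joined in this cyclic order by disjoint connecting arcs. For $x\in\{0,1\}^s$, let $\mathcal N_x$ be the oriented knot which runs along the connecting arcs, passing through $b_i$ in its given direction if $x_i=1$ and in the opposite direction if $x_i=0$. For a knot invariant $v$, put
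$$v[\mathcal N]=\sum_x(-1)^{s-x_1-\dots-x_s}\,v(\mathcal N_x).$$
\end{definition}

We will use the following known results.
\begin{enumerate}
\item[(A)] For four beads, $a_2[\mathcal N]=\pm\lk(b_1,b_3)\lk(b_2,b_4)$ \cite{ty}. For any number of beads, $a_2(\mathcal N_x)$ has degree at most $4$ in $x$. This follows from the Gauss diagram formula of \cite{pv}, each term of which involves two crossings and hence at most four beads.
\item[(B)] The integer $v_p$ is a Vassiliev invariant of order at most $p-1$. Suppose that $\mathcal N$ has $p$ beads whose Milnor invariants of length less than $p$ are zero, and that $\mathcal N_0$ bounds a disk whose interior misses $\mathcal N$. Then, by Meilhan and Yasuhara \cite{my},
$$v_p[\mathcal N]=\pm2^{p-1}(p-1)!\,\mu(b_1,\dots,b_p).$$
\item[(C)] Two string links have congruent Milnor invariants mod $p$ if and only if they are related by link-homotopy and $2p$-moves \cite{mwy}. A $2p$-move inserts or deletes $p$ full twists in two strands.
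\end{enumerate}

We need a version of (B) in which the shorter invariants vanish only mod $p$.

\begin{lemma}\label{L:necklace}
Let $p$ be an odd prime, and let $\mathcal N$ be a necklace with $p$ beads. If every proper sublink of the beads is unlinked mod $p$, then $v_p[\mathcal N]\equiv\pm\mu(b_1,\dots,b_p)\pmod p$.
\end{lemma}

\begin{proof}
Let $v$ be the reduction of $v_p$ mod $p$, extended to singular knots by the Vassiliev skein relation. As a function of the number of full twists in two strands, $v$ has vanishing $p$th difference. Since $(T-1)^p=T^p-1$ mod $p$, it follows that $v$ is unchanged by $2p$-moves.

Consider singular necklaces with $s$ beads and with $p-s$ double points on the connecting arcs. We prove two statements by induction on $s\leq p$.
\begin{enumerate}
\item[(1)] If all proper sublinks of the beads are unlinked mod $p$, then $v[\mathcal N]$ depends only on the link-homotopy class of the beads and on the abstract arrangement of the double points.
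\item[(2)] If the link of all the beads is unlinked mod $p$, then $v[\mathcal N]=0$.
\end{enumerate}
For $s=0$ we have a knot with $p$ double points, and both statements hold.

Let $s\geq1$. For (1), it suffices to consider a crossing change which is not between two different beads. Choose a bead $b$ such that the crossing involves no other bead, and split $v[\mathcal N]$ into two sums according to the route through $b$. Each sum is either unchanged, or changes by $\pm v[\mathcal N']$, where $\mathcal N'$ has the other $s-1$ beads and one more double point. This is zero by (2) for $s-1$.

By (1) we may move the connecting arcs away from the site of any $2p$-move on the beads. Such a move then changes each $\mathcal N_x$ by an isotopy or a $2p$-move, so it preserves $v[\mathcal N]$. Now write the beads as the closure of a string link. Under the hypothesis of (2), we can use (C) and (1) to make the beads a trivial link, with $b_1$ bounding a disk whose interior misses the necklace. The terms of $v[\mathcal N]$ then cancel in pairs. This completes the induction.

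Finally, let $s=p$. The invariants $\mu(i_1,\dots,i_{p-2},p-1,p)$ determine all those of length $p$, by integer linear relations which hold modulo the shorter invariants. They take arbitrary integer values on links whose shorter invariants are zero \cite{m1,m2}. So there is a link of the latter kind which has the same Milnor invariants mod $p$ as the beads. By (C) and (1), we may replace the beads by this link and choose the connecting arcs as in (B). The lemma follows, since $2^{p-1}(p-1)!\equiv-1\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pattern}]
In both parts we start with $n$ disjoint oriented triangles $Q_1,\dots,Q_n$, thread beads on them, and apply Lemma \ref{L:onto}. Separate blocks are used for different characters. In each part the order of the group $U$ is bounded in advance, and so is the number of blocks required.

\medskip
\emph{Part (b).} By Theorem \ref{T:unlink} we may assume that all links with fewer than $p$ components are unlinked mod $p$. Then $F=\mu$ is a $p$-form mod $p$. By Proposition \ref{P:zero}, Lemma \ref{L:blocks} applies to it. Take $K$ with $3n+3p$ spare vertices, put the triangles on spare vertices, and work in $K$. The group $M=M(K)$ is non-zero by Theorem \ref{T:main}. Let
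$$U=M^{\binom np}\times(\Z/p)^n,$$
and let $\Psi$ record the vectors $\vec F(Q_{i_1},\dots,Q_{i_p})$ for $i_1<\dots<i_p$, together with the residues of the $v_p(Q_i)$. It suffices to make $\Psi$ onto. Let $\chi$ be a non-zero character of $U$.

Suppose first that $\chi$ is non-zero on the factor recording $v_p(Q_i)$. From each of $t$ blocks take a $p$-tuple with $\mu\neq0$, and thread these tuples on $Q_i$ one after another, each in its given order. Only $Q_i$ depends on the new variables, so the $M$-coordinates of $\Psi$ are affine in them. By Lemma \ref{L:necklace}, the $p$-fold difference of $v_p(Q_i)$ in any $p$ beads is $\pm\mu$ of those beads. The sign is the fixed sign in (B), so this difference is independent of the other variables, and the degree is at most $p$. The difference is non-zero exactly when the beads come from one block. Thus (i) and (ii) of Lemma \ref{L:onto} hold.

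Otherwise $\chi$ is zero on $(\Z/p)^n$ and non-zero on the factor $M$ indexed by some $i_1<\dots<i_p$. From each of $t$ blocks take a tuple $b$ such that this restriction of $\chi$ is non-zero on $\vec F(b)$, and thread its members on $Q_{i_1},\dots,Q_{i_p}$ respectively. By linearity $\chi\Psi$ has degree at most $p$. Only the chosen factor contributes to monomials involving all $p$ of these components, so (i) and (ii) hold again. Hence $\Psi$ is onto.

\medskip
\emph{Part (a).} By Theorem \ref{T:unlink} we may assume that all linking numbers are divisible by $3^l$. Take two large complete subgraphs, disjoint from each other and from the triangles. Apply Lemma \ref{L:blocks}, with $9$ spare vertices, to $\lk$ mod $2$ in the first and to the triple linking number mod $3$ in the second. By Theorem \ref{T:main}, each block of the first kind contains a pair of cycles with odd linking number, and each block of the second kind contains a triple with $\mu\not\equiv0\pmod3$. Let $\Psi$ record the residues of the $\lk(Q_i,Q_j)$ and the $a_2(Q_i)$ in
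$$U=(\Z/2^k)^{\binom n2}\times(\Z/2^k3^l)^n.$$
Let $\chi$ be a non-zero character, and let $\chi_i$ be its restriction to the factor recording $a_2(Q_i)$. Note that linking numbers are affine in the variables of any one component.

\emph{Case 1.} Suppose that some $\chi_i$ has even order. Use $2t$ blocks of the first kind to form $t$ quadruples, in which the first and third beads are the pair from one block and the second and fourth are the pair from another. Thread the quadruples on $Q_i$ one after another. By (A), $a_2(Q_i)$ has degree at most $4$. The coefficient belonging to four of these beads is odd exactly when they form two of the chosen pairs and these pairs alternate along $Q_i$, that is, when they form one quadruple. Some multiple of $\chi_i$ has order $2$, so (i) and (ii) hold with $r=4$.

\emph{Case 2.} Suppose that no $\chi_i$ has even order, but some $\chi_i$ is non-zero. Thread $t$ triples from blocks of the second kind on $Q_i$, one after another. By (A), $a_2(Q_i)$ has degree at most $3$ mod $3^l$. Since $v_3\equiv a_2\pmod3$, Lemma \ref{L:necklace} shows that a cubic coefficient is non-zero mod $3$ exactly when its beads come from one block. Some multiple of $\chi_i$ has order $3$, so (i) and (ii) hold with $r=3$.

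\emph{Case 3.} Suppose that every $\chi_i$ is zero. Then $\chi$ is non-zero on the factor recording some $\lk(Q_i,Q_j)$. From each of $t$ blocks of the first kind, thread one member of the pair on $Q_i$ and the other on $Q_j$. By bilinearity of the linking number, (i) and (ii) hold with $r=2$.

So $\Psi$ is onto in this part as well.
\end{proof}

To show that the primes in Theorem \ref{T:pattern}(a) are the only possible ones, we use the combinatorial Kontsevich integral $Z$ \cite{lm}, in the unframed form of \cite[Chapters 8 and 10]{cdm}, and only through degree $2$. A braid with bracketed endpoints is a product of crossings and changes of bracketing. Through degree $2$ these contribute to $Z$ the factors
$$\exp(\pm t_{ij}/2)\quad\text{and}\quad\exp(\pm[a,b]/24),$$
where $t_{ij}$ is a horizontal chord between two strands, and $a$ and $b$ are sums of such chords. Deleting a strand sets the chords which meet it equal to zero, and reversing a strand changes their signs. A maximum or minimum joining a bracketed pair of points contributes no chords. If a knot $Q$ is presented in this way with $m$ maxima, and $z(Q)$ is the coefficient of the diagram with two crossed chords in the resulting product, then
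\begin{equation}\label{hump}
a_2(Q)=z(Q)-\frac{m-1}{24}.
\end{equation}
The last term is the usual correction for the number of maxima.

\begin{proof}[Proof of Theorem \ref{T:24}]
Place the vertices of the graph on a horizontal line and the midpoints of its edges on a higher one. Let the half-edges run between them as the strands of a braid $\beta$. At the bottom, bracket the strands so that those at each vertex form a bracket. At the top, bracket them so that the two halves of each edge form a bracket.

Since $6$ is invertible mod $q$, we can reduce $Z(\beta)$ mod $q$ through degree $2$. By the Baker--Campbell--Hausdorff formula, the exponentials of linear combinations of the $t_{ij}$ and their commutators form a group, which contains $Z(\beta)$. A standard generator of the pure braid group has value $\exp(t_{ij}+\text{commutators})$. The group commutators of these values are the elements $\exp[t_{ij},t_{i'j'}]$. So pure braids realize the whole group. After composing $\beta$ with a pure braid, we may therefore assume that $Z(\beta)\equiv1\pmod q$ through degree $2$.

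A cycle $Q$ with $m$ edges is obtained from $\beta$ by deleting all but $2m$ strands, and closing these up in bracketed pairs at the top and the bottom. Hence $z(Q)\equiv0$, and \eqref{hump} gives $24\,a_2(Q)\equiv1-m\pmod q$. Now tie in each edge a small knot $J$ with $24\,a_2(J)\equiv1\pmod q$, such as a suitable sum of trefoils. Since $a_2$ is additive under connected sum, every cycle of the new embedding satisfies $24\,a_2\equiv(1-m)+m=1\pmod q$.
\end{proof}

The constant in Theorem \ref{T:24} agrees with Nikkuni's formula \cite{ni} for $K_6$. That formula says that twice the sum of $a_2$ over the $60$ hexagons, minus twice its sum over the $72$ pentagons, equals $\sum\lk^2-1$. If all linking numbers vanish mod $q$ and $a_2$ is constant mod $q$, it reduces to $24\,a_2\equiv1$.

\begin{cor}
Let $q\geq2$. There is a graph every embedding of which contains a knot whose $a_2$ is a non-zero multiple of $q$ if and only if $q$ has no prime factor greater than $3$.
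\end{cor}

\begin{proof}
If $q$ has no such factor, then Theorem \ref{T:pattern}(a) forces a knot with $a_2\equiv q\pmod{2q}$. If a prime $p\geq5$ divides $q$, then by Theorem \ref{T:24} every graph has an embedding in which no cycle has $a_2$ divisible by $p$.
\end{proof}

\end{document}
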